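\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{step}{Step}

\def \R {\mathbb{R}}
\def \Z {\mathbb{Z}}
\def \E {\mathbb{E}}
\def \P {\mathbb{P}}
\def \NN {\mathcal{N}}
\def \e {\varepsilon}
\def \d {\delta}
\def \D {\Delta}
\def \etc {,\ldots,}
\def \rowprod {\otimes_r}

\newcommand{\pr}[2]{\langle {#1} , {#2} \rangle}
\newcommand{\norm}[1]{\left \| #1 \right \|}

\begin{document}

\title[Row products, one column at a time]
 {Row products of random matrices, one column at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Let $A$ be the row product of $K$ independent $d \times n$ random matrices
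 with bounded centered entries. Rudelson proved that $A$ embeds $\ell_2^n$ into
 $\ell_1^{d^K}$ with bounded distortion, outside an event of probability
 $Ce^{-cd}$, if $n \le c d^K/\log_{(q)} d$, where $\log_{(q)}$ is an iterated
 logarithm. We give a short proof that uses only the inequalities of Khinchin
 and Hoeffding. It also removes the logarithm, so the theorem holds in the
 optimal range $n \le c d^K$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the geometry of a subspace spanned by independent random
tensors of rank one. The matrices with such columns are known as row products,
or Khatri--Rao products. Their spectral properties were studied in \cite{KRSU}
and \cite{R} in connection with the private release of contingency tables.

\begin{definition}
 Let $\D_1 \etc \D_K$ be $d \times n$ matrices. Their \emph{row product}
 $\D_1 \rowprod \ldots \rowprod \D_K$ is the $d^K \times n$ matrix whose entry
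 in the row $(i_1 \etc i_K)$ and the column $j$ equals
 $\D_1(i_1,j) \cdots \D_K(i_K,j)$.
\end{definition}

We work with the same entries as \cite{R}.

\begin{definition}
 For $0<\d \le 1$, a \emph{$\d$ random variable} is a centered random variable
 with values in $[-1,1]$ and variance at least $\d^2$.
\end{definition}

From now on, the entries of $\D_1 \etc \D_K$ are jointly independent $\d$
random variables, not necessarily identically distributed, and
\[
  A=\D_1 \rowprod \ldots \rowprod \D_K, \qquad N=d^K.
\]
We begin with the operator norm.

\begin{theorem} \label{t: norm}
 There is $c_1>0$, depending only on $K$, such that for $n \le c_1 N$
 \[
   \P \big( \norm{A} > 4 \sqrt{N} \big) \le e^{-c_1 d}.
 \]
\end{theorem}

Apart from the value of the constant, this is the case $n \le c_1N$ of
\cite[Theorem 1.3]{R}. We do not consider larger $n$. Our main result is the
corresponding lower bound in the $\ell_1$ norm.

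\begin{theorem} \label{t: main}
 There are $c,c',\bar c, C>0$, depending only on $K$ and $\d$, such that for
 $n \le c\, d^K$ and any $y \in \R^{N}$
 \[
   \P \left( \exists x \in S^{n-1} \ \norm{Ax-y}_1 \le c' d^K \right)
   \le C \exp(-\bar c d).
 \]
\end{theorem}

The main theorem of \cite{R} (Theorem 1.6 there) is this estimate for $y=0$,
and \cite[Theorem 8.1]{R} allows any $y$. Both assume that
$n \le c d^K/\log_{(q)} d$, where $\log_{(q)}$ is the $q$-th iterate of
$t \mapsto \max(\log t,1)$ and the constants depend on $q$. Since
$\log_{(q)} d \ge 1$, Theorem \ref{t: main} contains both statements for all
$q$. It also gives the bound \cite[Theorem 1.5]{R} on the smallest singular
value, and shows that $A\R^n$ is a Kashin subspace of proportional dimension;
see Corollary \ref{c: Kashin}. The $\ell_1$ estimate is used in reconstruction
attacks \cite{KRS} and in lower bounds for sketches \cite{LMTU}. We know of no
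earlier proof of it other than the one in \cite{R}, and of no version without
the logarithm.

The proof in \cite{R} has several layers. The norm of $A$ is bounded by
counting paths, combined with an extension of Talagrand's inequality to
separately convex functions. Next come uniform bounds for all column
submatrices, a lower bound for a mixed $\ell_1(\ell_2)$ norm, and estimates of
the Levy concentration function. These are assembled by chaining over $K+q$
scales. We need none of these steps. Both theorems above follow from one union
bound, Lemma \ref{l: selection}, and a second order expansion. The only
probabilistic results we quote are the inequalities of Khinchin and Hoeffding.

Several ingredients have predecessors. Ordering the coordinates by size,
testing new columns against the sum of the earlier ones, and treating a few
exceptional columns separately are familiar from the work of Bourgain \cite{B},
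Adamczak, Litvak, Pajor and Tomczak-Jaegermann \cite{ALPT}, Mendelson and
Paouris \cite{MP}, and Gu\'edon, Litvak, Pajor and Tomczak-Jaegermann
\cite{GLPT}. The last paper is the closest in its hypotheses. It bounds
singular values of matrices with independent columns whose marginals have tails
like those in Lemma \ref{l: marginals} below. Those results concern the
Euclidean norm of $Ax$. Following a potential while independent vectors are
added one by one is the method of Srivastava and Vershynin \cite{SV}, and our
potential is Huber's function \cite{H}. The device that makes the present proof
short is to discard the exceptional columns \emph{while} the sum is being
formed, so that they never influence the later steps.

Section \ref{s: notation} contains two standard facts about the columns of
$A$, and Section \ref{s: outline} explains the plan. The key lemma is proved in
Section \ref{s: selection}. Theorems \ref{t: norm} and \ref{t: main} are
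deduced from it in Sections \ref{s: norm} and \ref{s: lower}.

\section{Notation and preliminary results} \label{s: notation}

We write $x(j)$ for the coordinates of a vector $x$, $e_j$ for the standard
basis vectors, and $B_2^n$ and $S^{n-1}$ for the Euclidean unit ball and
sphere. The Euclidean operator norm of $A$ is $\norm{A}$. The $j$-th column of
$A$ is
\[
  X_j=\xi_{1,j} \otimes \ldots \otimes \xi_{K,j} \in [-1,1]^N,
\]
where $\xi_{k,j}$ is the $j$-th column of $\D_k$. The vectors $X_1 \etc X_n$
are independent.

Let $\eta_1 \etc \eta_d$ be independent centered random variables with values
in $[-1,1]$. We use Khinchin's inequality in the form
\begin{equation} \label{Khinchin}
  \Big\| \sum_{i=1}^d a(i) \eta_i \Big\|_{L_p} \le \sqrt{p} \, \norm{a}_2,
  \qquad a \in \R^d, \ p \ge 2.
\end{equation}
This reduces to the classical case of random signs by Jensen's inequality,
since each $\eta_i$ is the conditional expectation of a symmetric sign.
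Iterating \eqref{Khinchin} gives the usual moment bound for a decoupled chaos.

\begin{lemma} \label{l: marginals}
 Let $\lambda=1/(4e)$. For every $j$ and every $v \in B_2^N$,
 \[
   \E \exp \big( \lambda |\pr{v}{X_j}|^{2/K} \big) \le 2.
 \]
\end{lemma}

\begin{proof}
 We claim that $\norm{\pr{v}{X_j}}_{L_p}^2 \le p^K \norm{v}_2^2$ for all
 $v \in \R^N$ and $p \ge 2$. For $K=1$ this is \eqref{Khinchin}. For $K>1$
 write $X_j=X' \otimes \xi_{K,j}$ and $v=\sum_{i=1}^d v_i \otimes e_i$. Apply
 \eqref{Khinchin} conditionally on $X'$, then the triangle inequality in
 $L_{p/2}$, and then induction on $K$:
 \[
  \norm{\pr{v}{X_j}}_{L_p}^2
  \le p \, \Big\| \sum_{i=1}^d \pr{v_i}{X'}^2 \Big\|_{L_{p/2}}
  \le p \sum_{i=1}^d \norm{\pr{v_i}{X'}}_{L_p}^2
  \le p^K \norm{v}_2^2.
 \]
 For $v \in B_2^N$ and an integer $m \ge 1$, the claim with $p=2m$ gives
 \[
  \E |\pr{v}{X_j}|^{2m/K} \le \big( \E |\pr{v}{X_j}|^{2m} \big)^{1/K}
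  \le (2m)^m \le (2e)^m m!.
 \]
 Expanding the exponential, we bound its expectation by
 $\sum_{m \ge 0} (2e\lambda)^m=2$.
\end{proof}

\begin{lemma} \label{l: length}
 Let $\kappa=(\d^2/2)^K$. With probability at least $1-Kn\,e^{-\d^4 d/2}$, we
 have $\norm{X_j}_2^2 \ge \kappa N$ for all $j$.
\end{lemma}

\begin{proof}
 Each $\norm{\xi_{k,j}}_2^2$ is a sum of $d$ independent variables with values
 in $[0,1]$. By Hoeffding's inequality \cite{Ho}, such a sum falls below its
 mean by $t$ or more with probability at most $e^{-2t^2/d}$. Here the mean is at
 least $\d^2 d$. Take $t=\d^2d/2$, use the union bound over $k$ and $j$, and
 note that $\norm{X_j}_2=\prod_k \norm{\xi_{k,j}}_2$.
\end{proof}

\section{Outline of the proof} \label{s: outline}

We build $Ax=\sum_j x(j) X_j$ one term at a time and follow a convex function
$\Phi$ of the partial sum $S$. Adding $x(j)X_j$ changes $\Phi$ by the linear
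term $x(j) \pr{\nabla \Phi(S)}{X_j}$ and a remainder. For the functions we use,
the remainder is controlled deterministically by $x(j)^2$. So it is enough to
make the linear term a small multiple of $x(j)^2$.

This cannot be required at every step for every $x$. Instead, we go through the
coordinates in decreasing order of absolute value and skip those for which the
requirement fails. The skipped coordinates turn out to have small total
$\ell_2$ norm, simultaneously for all $x$ in a net. The reason is that the first
$k$ steps depend only on the $k$ largest coordinates of $x$, and these can be
chosen in at most $(CN/k)^{2k}$ ways. The skipped part is then treated like any
other approximation error.

\section{Selection of coordinates} \label{s: selection}

In the following definition, $g$ will play the role of the normalized gradient
of $\Phi$.

\begin{definition}
 Let $g: \R^N \to B_2^N$ and $\e>0$. A vector $z \in B_2^n$ is
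 \emph{$(g,\e)$-good} for $A$ if its non-zero coordinates can be listed as
 $z_i=z(j_i)$, $i=1 \etc m$, so that the partial sums $S_0=0$,
 $S_i=S_{i-1}+z_i X_{j_i}$ satisfy
 \begin{equation} \label{good}
   |\pr{g(S_{i-1})}{X_{j_i}}| \le \e \sqrt{N}\, |z_i|, \qquad i=1 \etc m.
 \end{equation}
\end{definition}

Note that $S_m=Az$.

\begin{lemma} \label{l: selection}
 For every $\e \in (0,1)$ there is $c=c(K,\e) \in (0,1)$ with the following
 property. Let $n \le cN$, and let $g: \R^N \to B_2^N$ be a non-random Borel
 map. Then with probability at least $1-e^{-cd}$, for every $x \in S^{n-1}$
 there is a $(g,\e)$-good vector $z$ with $\norm{x-z}_2 \le \e$.
\end{lemma}

\begin{proof}
 The constant $c$ is chosen at the end of the proof.

 \begin{step}[The net]
  Let $\NN=B_2^n \cap N^{-1/2}\Z^n$. Rounding the coordinates of
  $x \in S^{n-1}$ towards zero produces $w \in \NN$ with
  $\norm{x-w}_2 \le \sqrt{n/N} \le \sqrt{c}$.

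  Let $\NN_k$ consist of the vectors in $\NN$ with exactly $k$ non-zero
  coordinates. Such a vector $w$ is determined by its support, its signs, and
  the $k$ positive integers $Nw(j)^2$, whose sum is at most $N$. There are
  $\binom{N}{k}$ sequences of $k$ positive integers with sum at most $N$. Hence
  \begin{equation} \label{count}
    |\NN_k| \le \binom{n}{k} 2^k \binom{N}{k}
    \le 2^k \prod_{i=1}^k \Big( \frac{N}{i} \Big)^2.
  \end{equation}
 \end{step}

 \begin{step}[The procedure]
  Given $w \in \NN_k$, list its non-zero coordinates $w_i=w(j_i)$ so that
  $|w_1| \ge \ldots \ge |w_k|$, breaking ties in favor of the smaller index
  $j$. Start with $T_0=0$. For $i=1 \etc k$ set
  \[
    Y_i(w)=|\pr{g(T_{i-1})}{X_{j_i}}|^{2/K}.
  \]
  If $|\pr{g(T_{i-1})}{X_{j_i}}| \le \e \sqrt{N} |w_i|$, \emph{accept} $i$ and
  put $T_i=T_{i-1}+w_iX_{j_i}$. Otherwise \emph{reject} $i$ and put
  $T_i=T_{i-1}$. Let $z$ be obtained from $w$ by replacing the rejected
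  coordinates with zeros. By construction, $z$ is $(g,\e)$-good. Since
  $N^{1/K}=d$,
  \begin{equation} \label{rejected}
    Y_i(w) > \e^{2/K} d \, |w_i|^{2/K} \quad \text{for every rejected } i.
  \end{equation}
 \end{step}

 \begin{step}[The union bound]
  For a fixed $w \in \NN_k$ the indices $j_1 \etc j_k$ are non-random and
  distinct, and $T_{i-1}, Y_1(w) \etc Y_{i-1}(w)$ depend only on
  $X_{j_1} \etc X_{j_{i-1}}$. Applying Lemma \ref{l: marginals} conditionally
  on these columns, for $i=k,k-1 \etc 1$ in turn, we get
  \[
    \E \exp \Big( \lambda \sum_{i=1}^k Y_i(w) \Big) \le 2^k.
  \]
  Put $h(t)=2\log(3/t)$. By Markov's inequality, the bound
  \begin{equation} \label{event}
    \lambda \sum_{i=1}^k Y_i(w) \le cd+\sum_{i=1}^k h(i/N)
  \end{equation}
  fails with probability at most $2^k e^{-cd} \prod_{i=1}^k (3N/i)^{-2}$. In
  view of \eqref{count}, it fails for some $k \ge 1$ and some $w \in \NN_k$
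  with probability at most
  \[
    e^{-cd} \sum_{k \ge 1} (4/9)^k \le e^{-cd}.
  \]
  Assume from now on that \eqref{event} holds for all $k \ge 1$ and all
  $w \in \NN_k$.
 \end{step}

 \begin{step}[The rejected part is small]
  Let $w \in \NN_k$ and $1 \le l \le k$. The vector $\sum_{i \le l} w_i e_{j_i}$
  belongs to $\NN_l$, and the procedure for it coincides with the first $l$
  steps of the procedure for $w$. Therefore
  \[
    \lambda \sum_{i=1}^l Y_i(w) \le cd+\sum_{i=1}^l h(i/N),
    \qquad l=1 \etc k.
  \]
  Set $b_i=|w_i|^{2-2/K}$ for $i \le k$ and $b_{k+1}=0$. This sequence is
  non-increasing, and $b_1 \le 1$. Multiplying the $l$-th inequality by
  $b_l-b_{l+1}$ and summing over $l$, we obtain
  \begin{equation} \label{Abel}
    \lambda \sum_{i=1}^k b_i Y_i(w) \le cd+\sum_{i=1}^k b_i \, h(i/N).
  \end{equation}
  By \eqref{rejected}, the left side is at least
  $\lambda \e^{2/K} d \norm{w-z}_2^2$. For the right side we use H\"older's
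  inequality, the bounds $\norm{w}_2 \le 1$ and $k \le cN$, and the fact that
  $h$ is positive and decreasing on $(0,1]$:
  \[
    \sum_{i=1}^k b_i \, h(i/N)
    \le \Big( \sum_{i=1}^k h(i/N)^K \Big)^{1/K}
    \le \Big( N \int_0^c h(t)^K \, dt \Big)^{1/K}
    = d \, \omega(c),
  \]
  where $\omega(c)=\big( \int_0^c h(t)^K dt \big)^{1/K}$. Thus $d$ cancels in
  \eqref{Abel}. Together with Step 1, this shows that every $x \in S^{n-1}$ has
  a $(g,\e)$-good approximation $z$ with
  \[
    \norm{x-z}_2 \le \sqrt{c}
      +\Big( \frac{c+\omega(c)}{\lambda \e^{2/K}} \Big)^{1/2}.
  \]
  Since $h^K$ is integrable, $\omega(c) \to 0$ as $c \to 0$. So the right side
  is at most $\e$ for a sufficiently small $c=c(K,\e)$. \qedhere
 \end{step}
\end{proof}

\section{The norm estimate} \label{s: norm}

\begin{proof}[Proof of Theorem \ref{t: norm}]
 Apply Lemma \ref{l: selection} with $\e=1/2$ and $g(s)=s/\norm{s}_2$,
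 $g(0)=0$, and let $c_1=c(K,1/2)$. Take a good vector $z$ with partial sums
 $S_0 \etc S_m$, and put $R=\max_i \norm{S_i}_2$. By \eqref{good} and
 $\norm{X_j}_2^2 \le N$,
 \[
   \norm{S_i}_2^2-\norm{S_{i-1}}_2^2
   =2z_i \pr{S_{i-1}}{X_{j_i}}+z_i^2 \norm{X_{j_i}}_2^2
   \le z_i^2 \big( R \sqrt{N}+N \big).
 \]
 Summing these inequalities gives $R^2 \le R\sqrt{N}+N$, and so
 $\norm{Az}_2 \le R \le 2\sqrt{N}$. On the event of the lemma, every unit vector
 is within $1/2$ of such a $z$. Hence $\norm{A} \le 2\sqrt{N}+\norm{A}/2$.
\end{proof}

\section{Lower bounds for the $\ell_1$ and $\ell_2$ norms} \label{s: lower}

We now use Huber's function
\[
  \varphi(t)=
  \begin{cases}
    t^2/2,  & |t| \le 2, \\
    2|t|-2, & |t| \ge 2.
  \end{cases}
\]
It is convex and continuously differentiable, with $|\varphi'| \le 2$ and
$0 \le \varphi(t) \le 2|t|$. Moreover, for $t \in \R$ and $|u| \le 1$,
\begin{equation} \label{Taylor}
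  \varphi(t+u) \ge \varphi(t)+\varphi'(t)u
     +u^2 \Big( \frac12-\varphi(t) \Big).
\end{equation}
Indeed, if $|t| \le 1$, the left side equals $\varphi(t)+\varphi'(t)u+u^2/2$.
If $|t|>1$, the last term is non-positive, and \eqref{Taylor} follows from
convexity.

\begin{proof}[Proof of Theorem \ref{t: main}]
 For $s \in \R^N$ define
 \begin{align*}
   \Phi(s)&=\frac1N \sum_{r=1}^N \varphi \big( s(r)-y(r) \big), \\
   g(s)&=\frac{1}{2\sqrt{N}} \Big( \varphi' \big( s(r)-y(r) \big) \Big)_{r=1}^N
   \in B_2^N.
 \end{align*}
 Let $\kappa=(\d^2/2)^K$, $\e=\kappa/200$, $c_2=c(K,\e)$, and
 $c=\min(c_1,c_2)$. For $n \le cN$, Theorem \ref{t: norm} and Lemmas
 \ref{l: length} and \ref{l: selection} show that the following statements hold
 together, outside an event of probability at most
 $e^{-c_1d}+Kd^K e^{-\d^4d/2}+e^{-c_2d} \le Ce^{-\bar c d}$:
 \begin{enumerate}
   \item $\norm{A} \le 4\sqrt{N}$;
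   \item $\norm{X_j}_2^2 \ge \kappa N$ for all $j$;
   \item every $x \in S^{n-1}$ is within distance $\e$ of a $(g,\e)$-good
   vector.
 \end{enumerate}

 Assume (1)--(3). Take $x \in S^{n-1}$, and let $z$ be a good vector given by
 (3), with partial sums $S_0 \etc S_m$. Apply \eqref{Taylor} with
 $t=S_{i-1}(r)-y(r)$ and $u=z_iX_{j_i}(r)$, and average over $r$. Using
 $|X_{j_i}(r)| \le 1$ and (2), and then \eqref{good} and $2\e \le \kappa/4$, we
 get
 \begin{align*}
   \Phi(S_i)-\Phi(S_{i-1})
   &\ge \frac{2z_i}{\sqrt{N}} \pr{g(S_{i-1})}{X_{j_i}}
      +z_i^2 \Big( \frac{\kappa}{2}-\Phi(S_{i-1}) \Big) \\
   &\ge z_i^2 \Big( \frac{\kappa}{4}-\Phi(S_{i-1}) \Big).
 \end{align*}
 Equivalently,
 \[
   \frac{\kappa}{4}-\Phi(S_i)
   \le (1-z_i^2) \Big( \frac{\kappa}{4}-\Phi(S_{i-1}) \Big).
 \]
 Since $1-z_i^2 \ge 0$, $\Phi(S_0) \ge 0$, and $\norm{z}_2 \ge 1-\e \ge 0.9$,
 iteration yields
 \[
   \frac{\kappa}{4}-\Phi(Az)
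   \le \frac{\kappa}{4} \prod_{i=1}^m (1-z_i^2)
   \le \frac{\kappa}{4} \, e^{-\norm{z}_2^2}
   \le \frac{\kappa}{8}.
 \]
 As $\varphi(t) \le 2|t|$, it follows that
 $\norm{Az-y}_1 \ge N\Phi(Az)/2 \ge \kappa N/16$. Finally, by (1),
 \[
   \norm{Ax-y}_1
   \ge \norm{Az-y}_1-\sqrt{N} \norm{A} \norm{x-z}_2
   \ge \frac{\kappa N}{16}-4\e N
   > \frac{\kappa N}{32}.
 \]
 The theorem is proved with $c'=\kappa/32$.
\end{proof}

\begin{remark}
 The conditions on the dimension and on the probability are both sharp up to
 constants. If $n>d^K$, the matrix $A$ has a kernel. If the entries are uniform
 on $\{-1,0,1\}$, the first column of $A$ vanishes with probability at least
 $3^{-d}$, as observed in \cite[Remark 8.2]{R}.
\end{remark}

Taking $y=0$ in the proof above, and combining its conclusion with (1) and the
Cauchy--Schwarz inequality, we arrive at the two-sided estimate.

\begin{corollary} \label{c: Kashin}
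 Let $n \le c\,d^K$. With probability at least $1-Ce^{-\bar c d}$,
 \[
   c' d^K \norm{x}_2 \le \norm{Ax}_1 \le d^{K/2} \norm{Ax}_2
   \le 4 d^K \norm{x}_2 \quad \text{for all } x \in \R^n.
 \]
 On this event all singular values of $A$ lie in $[c'd^{K/2},4d^{K/2}]$, and
 the norms $\norm{\cdot}_1$ and $d^{K/2}\norm{\cdot}_2$ are equivalent on
 $A\R^n$ with constant $4/c'$.
\end{corollary}

\end{document}
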